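\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\ML}{Martin-L\"of}
\newcommand{\uhr}[1]{\!\upharpoonright\! #1}
\newcommand{\n}{\noindent}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Porosity and density at random reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We separate porosity from density for effectively closed sets at random reals.

\n (1) Our main theorem gives, in every Turing degree $\mathbf a\ge\mathbf 0'$,
a \ML\ random real that is a non-porosity point. Thus the theorem of Bienvenu,
H\"olzl, Miller and Nies that incomplete random reals are non-porosity points
has no converse. The same goes for their theorem on the Denjoy alternative for
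Markov computable functions.

\n (2) A computably random real can belong to an effectively closed set that
has density $0$ at it. This answers a question of Miyabe, Nies and Zhang. The
degrees of such reals are exactly the high degrees.

\n (3) Some real as in (2) is a non-porosity point.

It follows that the randomness notion given by the Denjoy alternative is not
preserved by computable measure-preserving homeomorphisms of Cantor space, and
does not imply partial computable randomness.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The point of this paper is that a random real can lie in a very thin part of an
effectively closed set without lying near any of its holes. For a \ML\ random
real $z$ it is known that

\medskip
\n $(*)$ \ $z$ is a density-one point $\Rightarrow$ $z$ is a positive density point

\hfill $\Rightarrow$ $z$ is a non-porosity point.
\medskip

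\n The three conditions say, respectively, that every effectively closed set $Q$
containing $z$ has density $1$ at $z$, has positive lower density at $z$, and is
not porous at $z$. Day and Miller \cite{DM} proved that the first implication is
strict. We prove that the second is strict, and that it is so in every Turing
degree where this is possible. For computably random reals we show that even the
upper density can vanish.

All three conditions concern derivatives. The first two are about the
nondecreasing function $x\mapsto\lambda(Q\cap[0,x])$, where $\lambda$ is Lebesgue
measure. The third says that $x\mapsto\operatorname{dist}(x,Q)$ has derivative
$0$ at $z$. They therefore belong to the programme of Brattka, Miller and Nies
\cite{BMN}, who matched randomness notions with differentiability of effective
functions. We use a simple case of their lemma on shifted dyadic grids in one
covering argument.

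\subsection{Some background} \

\n\emph{Algorithmic randomness.} A real is \emph{\ML\ random} if it avoids
$\bigcap_m G_m$ whenever the $G_m$ are uniformly effectively open and
$\lambda G_m\le 2^{-m}$. It is \emph{computably random} if each computable
martingale is bounded along its binary expansion. If we also admit partial
computable martingales that are defined along the expansion, we obtain
\emph{partial computable randomness}, which lies between the two. General
references are \cite{DH,Nies}.

\smallskip
\n\emph{Density and porosity.} Let $Q\subseteq[0,1]$ be closed. The \emph{lower}
and \emph{upper density} of $Q$ at $z$ are the lower and upper limit of
$\lambda(Q\cap I)/|I|$ as $|I|\to0$, where $I$ ranges over the intervals
containing $z$. Their \emph{dyadic} versions use only dyadic intervals. The set
$Q$ is \emph{porous at $z$} if there is $\eps>0$ such that, for arbitrarily small
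$r>0$, some subinterval of $(z-r,z+r)$ of length $\eps r$ misses $Q$. A real is a
\emph{porosity point} if some effectively closed set containing it is porous
there. Otherwise it is a \emph{non-porosity point}.

\smallskip
\n\emph{The Denjoy alternative.} A function on the computable reals of $[0,1]$ is
\emph{Markov computable} if an index for its value can be computed from an index
for its argument. Consider its slopes over rational intervals that contain $z$
and shrink to $z$. The \emph{Denjoy alternative} holds at $z$ if these slopes
either converge to a finite limit, or have upper limit $\infty$ and lower limit
$-\infty$. A real is \emph{DA-random} if the alternative holds there for every
Markov computable function. This effective form of the Denjoy--Young--Saks
theorem goes back to Demuth; see \cite{KNP}.

\subsection{Results on \ML\ randomness} \

\n Bienvenu, H\"olzl, Miller and Nies \cite{BHMN} proved that a \ML\ random real
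is a positive density point exactly when it does not compute the halting
problem~$\emptyset'$. They also proved that a \ML\ random real that does not
compute $\emptyset'$ is a non-porosity point and is DA-random. Their work leaves
undecided whether these last two properties characterize incompleteness as well,
and we know of no later solution. Khan \cite{Khan} constructed density-one points
that compute $\emptyset'$, but such points cannot be \ML\ random.

\smallskip
\n (a) Every \ML\ random real that computes $\emptyset'$ is Turing equivalent to
a \ML\ random non-porosity point (Theorem~\ref{thm:main}). So neither property
characterizes incompleteness. Each degree $\mathbf a\ge\mathbf 0'$ contains \ML\
random porosity points and \ML\ random non-porosity points
(Corollary~\ref{cor:degrees}).

\smallskip
\n (b) For a left-c.e.\ random real, the equivalence can be given by a computable
measure-preserving homeomorphism of Cantor space. Hence such maps do not preserve
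DA-randomness (Corollary~\ref{cor:homeo}).

\subsection{Results on computable randomness} \

\n An effectively closed set has dyadic upper density $1$ at each of its \ML\
random members \cite{BGKNT}. Miyabe, Nies and Zhang \cite[Section~2]{MNZ}
extended this to partial computably random members. At the end of that section
they asked whether it can fail for a computably random member.

\smallskip
\n (c) It can. The density may even be $0$, and the degrees in which either
failure occurs are exactly the high ones (Theorem~\ref{thm:high}).

\smallskip
\n (d) Density $0$ can occur at a computably random non-porosity point
(Theorem~\ref{thm:smooth}). This real is DA-random and not partial computably
random, which strengthens the result of \cite{BHMN} that a DA-random real need
not be \ML\ random.

\subsection{Discussion} \

\n\emph{From bets to intervals.} As in \cite{BMN},
finitely many shifted dyadic grids can stand in for all intervals.
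We use this in Lemma~\ref{l:cover} to count strings near holes, which may lie across a dyadic boundary
from the real. Distribution functions also appear in \cite{BMN}.
We use one in (d) to change variables, so that a singular
measure becomes Lebesgue measure.

\smallskip
\n\emph{Coding without holes.} The usual coding of information into a random
real, due to Ku\v{c}era \cite{Kucera}, produces holes. The new step in (a) is to
postpone the bits that compute $\emptyset'$ and to store them as majorities of
long blocks. A small translation does not change these majorities.

\smallskip
\n\emph{Other sources.} In (c) and (d) the real records which martingales
converge. This device is familiar from constructions of computably random sets
\cite{Merkle,NST}. Coins whose bias tends to zero were used by Shen \cite{Shen},
following van Lambalgen. The argument for non-porosity in (d) is the classical
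proof that a doubling measure gives no mass to a porous set.

\subsection{Structure of the paper}
Section~\ref{s:prelim} collects facts on intervals and the results we quote.
Section~\ref{s:main} proves the main theorem, and Section~\ref{s:cons} draws its
consequences. Section~\ref{s:cr} treats computable randomness and ends with two
questions.

\section{Preliminaries on intervals and martingales}\label{s:prelim}

\subsection{Cells}
We identify an irrational in $[0,1]$ with its binary expansion. The expansion map
sends $\Pi^0_1$ classes to effectively closed sets, and pulls effectively closed
sets back to $\Pi^0_1$ classes. For a string $\sigma$ of length $n$, the closed
interval $[\sigma]=[0.\sigma,\,0.\sigma+2^{-n}]$ is a \emph{cell of level $n$}.
The \emph{$C$-neighbours} of $[\sigma]$ are the cells
$[\sigma]+i2^{-n}$ with $i\in\mathbb Z$ and $|i|\le C$. By compactness, the
statement that a cell misses the $e$-th effectively closed set is c.e.\ in the
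cell and $e$.

\begin{fact}\label{f:por}
A closed set $Q$ is porous at an irrational $z\in[0,1]$ if and only if there is
$C\ge1$ such that, for infinitely many $n$, some $C$-neighbour of $[z\uhr n]$
misses $Q$. One may require $n$ to be even.
\end{fact}

\begin{proof}
Let $r$ be small. A subinterval of $(z-r,z+r)$ of length $\eps r$ contains a cell
of even level $n$, where $\eps r/16<2^{-n}\le\eps r/4$. This cell is a
$C$-neighbour of $[z\uhr n]$ for any $C\ge16/\eps+1$. Conversely, a $C$-neighbour
of $[z\uhr n]$ lies within distance $(C+1)2^{-n}$ of $z$.
\end{proof}

An interval $I\ni z$ with $2^{-n-1}<|I|\le2^{-n}$ is covered by the
$1$-neighbours of $[z\uhr n]$. So $Q$ has density $0$ at $z$ if its relative
measure in each of these cells tends to $0$.

\begin{fact}\label{f:carry}
Let $\sigma$ have length $n\ge a+r$. Suppose that the $r$ bits preceding its last
$a$ bits are not all equal. If $|i|\le2^a$, then $[\sigma]+i2^{-n}=[\sigma']$ for
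a string $\sigma'$ that differs from $\sigma$ only in the last $a+r$ bits.
\end{fact}

\begin{proof}
Read $\sigma$ as an integer $2^au+v$ with $0\le v<2^a$. Adding $i$ changes $u$ by
at most $1$. The last $r$ digits of $u$ include a $0$ and a $1$, so a carry or a
borrow stops among them.
\end{proof}

\subsection{Shifted grids}
For $t\in\{0,1\}$ let $\mathcal D_t$ consist of the intervals
\[
[i2^{-m},(i+1)2^{-m}]+t/3\qquad(i\in\mathbb Z,\ m\ge0).
\]
Two members of the same grid are nested or have disjoint interiors. We only need
the simplest case of the approximation lemma in \cite{BMN}, known as the
$1/3$-trick.

\begin{lemma}\label{l:grid}
A closed interval $I$ with $0<|I|<1/3$ is contained in some
$J\in\mathcal D_0\cup\mathcal D_1$ with $|J|\le6|I|$.
\end{lemma}

\begin{proof}
Choose $m\ge0$ with $2^{-m}/6\le|I|<2^{-m}/3$, and consider the intervals of
length $2^{-m}$ in the two grids. Endpoints from different grids are at least
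$2^{-m}/3$ apart, because $3$ does not divide $2^m$. So for one of the grids, $I$
contains no endpoint.
\end{proof}

\subsection{Martingales}\label{ss:mart}
A martingale is a function $M\ge0$ on binary strings with
$M(\sigma0)+M(\sigma1)=2M(\sigma)$. Fix an effective list $M_0,M_1,\dots$ of
partial computable functions with positive rational values, such that:
\begin{itemize}
\item if $M_j$ is defined on all strings of length at most $n$, then it starts
with the value $1$ and satisfies the martingale equation on these strings;
\item every computable martingale with positive rational values and initial
value $1$ occurs in the list.
\end{itemize}
If $z$ is not computably random, then some total $M_j$ tends to infinity along
$z$. This follows from the savings construction; see \cite[Section~3]{BMN}.

\subsection{Quoted results}

\begin{theorem}[\cite{BHMN}]\label{t:BHMN} \
\begin{itemize}
\item[(i)] A \ML\ random real $z$ is a positive density point if and only if
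$z\not\ge_T\emptyset'$. In this case it is a non-porosity point.
\item[(ii)] Every computably random non-porosity point is DA-random.
\item[(iii)] Some left-c.e.\ \ML\ random real is not DA-random.
\end{itemize}
\end{theorem}

\begin{theorem}[{\cite[Section 2]{MNZ}}]\label{t:MNZ}
An effectively closed set has dyadic upper density $1$ at each of its partial
computably random members.
\end{theorem}

A set $A$ is \emph{high} if $A'\ge_T\emptyset''$. We also use the following
standard results, all of which are in \cite{DH}. A high set computes a function
that dominates every computable function (Martin). A computably random real that
is not high is \ML\ random \cite{NST}. Every left-c.e.\ \ML\ random real computes
$\emptyset'$ with computably bounded use. Finally, there are a nonempty $\Pi^0_1$
class $R$ of \ML\ random sequences and a computable sequence $0=r_0<r_1<\cdots$
with the following property \cite{Kucera}: each string of length $r_k$ that is
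extendible in $R$ has at least two extensions of length $r_{k+1}$ that are
extendible in $R$.

\section{\ML\ randomness and porosity}\label{s:main}

The main theorem applies to any sequence of closed sets whose holes the given
random sequence can compute.

\begin{theorem}\label{thm:main}
Let $Y$ be \ML\ random. Let $Q_0,Q_1,\dots$ be closed subsets of $[0,1]$ such
that $Y$ computes the set of pairs $(e,\tau)$ where $\tau$ is a cell that misses
$Q_e$. Then there is a \ML\ random real $z\equiv_TY$ such that no $Q_e$
containing $z$ is porous at $z$.

If the use of the given reduction is computably bounded, then $z$ is the image of
$Y$ under a computable measure-preserving homeomorphism of Cantor space.
\end{theorem}

\subsection{The idea}
A gambler who knows the holes of $Q_e$ can bet that $z$ will not enter them. If
$z$ keeps passing near holes, the gambler should win. The obvious plan is to take
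$z$ random relative to the list of holes. It fails, because $z$ must compute that
list.

Instead we read $Y$ until it reveals the holes at the next few scales, and only
then take fresh bits of $Y$ for the next block of $z$. The bits read while
waiting must also be stored in $z$. If we copied them, the gambler would know
them in advance, and could gain nothing from a hole placed at the wrong value.
So we store one of them per block, as the majority of the block. Knowing the
majority does not help to avoid a nearby hole. Lemma~\ref{l:cover} makes this
precise.

\subsection{Blocks and a covering lemma}
Let $\ell_k=2\cdot4^k+1$ and $n_k=\sum_{j<k}\ell_j$. \emph{Block $k$} of a
sequence consists of the bits in positions $n_k,\dots,n_{k+1}-1$. Its length is
odd, so it has a majority bit.

For $k\ge1$, call a string of length $n_{k+2}$ \emph{stable} if
\begin{itemize}
\item its last $\ell_k+\ell_{k+1}$ bits contain no $3k$ consecutive equal bits,
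and
\item in each of the blocks $k$ and $k+1$, the numbers of $0$s and $1$s differ by
more than $8k$.
\end{itemize}
The first condition fails for a proportion $O(4^k\cdot8^{-k})$ of the strings.
The second fails for a proportion $O(k2^{-k})$, because each value of a sum of
$\ell$ fair bits has probability at most $\ell^{-1/2}$. These bounds are
summable. Hence
\begin{equation}\label{e:stable}
\text{if $z$ is \ML\ random, then $z\uhr{n_{k+2}}$ is stable for all large $k$.}
\end{equation}

\begin{lemma}\label{l:cover}
Let $C\ge1$, $D=12C+8$ and $2^k>D$. Fix a string $\rho$ of length $n_k$, bits $b$
and $b'$, and a set $\mathcal H$ of cells with levels in $(n_{k+1},n_{k+2}]$.
Define sets of strings as follows.
\begin{itemize}
\item $E$ consists of the extensions of $\rho$ of length $n_{k+2}$ that have
majority $b$ in block $k$ and majority $b'$ in block $k+1$.
\item $H$ consists of the $\sigma\in E$ such that $[\sigma]$ is contained in a
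member of $\mathcal H$.
\item $N$ consists of the stable $\sigma\in E$ such that, for some $n$, a
$C$-neighbour of $[\sigma\uhr n]$ belongs to $\mathcal H$.
\end{itemize}
Then $\#N\le2D\cdot\#H$.
\end{lemma}

The proof is postponed to Subsection~\ref{ss:cover}.

\subsection{Definition of $z$}
Choose a Turing functional $\Theta$ such that $\Theta^Y(k)$ is the finite list of
all pairs $(e,\tau)$ where $e\le k$ and $\tau$ is a cell, of level in
$(n_{k+1},n_{k+2}]$, that misses $Q_e$.

We divide an arbitrary bit sequence $X$ into strings,
\[
X=u_0v_0u_1v_1\cdots,\qquad |u_k|\ge2,\quad |v_k|=\ell_k-1 .
\]
Write $\pi_k=u_0v_0\cdots v_{k-1}u_k$. The string $u_k$ ends as soon as its
length is at least $2$ and $\Theta^{\pi_k}(k)$ converges within $|\pi_k|$ steps.
If this never happens, the division stops. In the case of computably bounded use,
we instead let $|u_k|\ge2$ be a number computed from $k$ that exceeds the use
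bound for $\Theta^Y(k)$.

In both cases, the preceding bits of $X$ determine effectively to which string
the next bit belongs. For $X=Y$ the division is infinite, and
$\Theta^{\pi_k}(k)=\Theta^Y(k)$ for each $k$.

Write $u_0u_1\cdots=b_0b_1b_2\cdots$, where the $b_j$ are bits. Since
$|u_j|\ge2$, the bits $b_0,\dots,b_{k+1}$ all occur in $\pi_k$. Let $w_k$ be
whichever of $0v_k$ and its bitwise complement has majority $b_k$. The map
$(b_k,v_k)\mapsto w_k$ is a bijection onto the strings of length $\ell_k$. The
\emph{output} of $X$ is $w_0w_1\cdots$. Let $z$ be the output of $Y$.

\subsection{The verification}
Clearly $z\le_TY$. Conversely, $z$ computes the sequences $b_0b_1\cdots$ and
$v_0v_1\cdots$. From them we rebuild $Y$ bit by bit, since at each step we know
which of the two supplies the next bit. So $z\equiv_TY$.

If the use is computably bounded, the map from $X$ to its output is a computable
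permutation of the positions, followed by a bijection on each block. It is
therefore a computable measure-preserving homeomorphism.

\begin{claim}\label{c:presc}
Prescribe values for $m$ of the bits of $b_0b_1\cdots$ and $v_0v_1\cdots$. The
set of $X$ whose division reaches all these bits, and gives them the prescribed
values, has measure at most $2^{-m}$. The same bound holds for the relative
measure above any string that contains none of these bits.
\end{claim}

\n The preceding bits of $X$ tell us whether the next one is prescribed, and what
its value should be. So there is a martingale that stakes all its capital on each
prescribed bit and makes no other bets. On the set in question it multiplies its
capital by $2^m$. This proves the claim.

\begin{claim}\label{c:ML}
The real $z$ is \ML\ random.
\end{claim}

\n For a string $\sigma$ of length $n_k$, let $S_\sigma$ be the set of $X$ whose
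division is defined up to the end of $v_{k-1}$ and whose output begins with
$\sigma$. This set is effectively open, uniformly in $\sigma$. The string
$\sigma$ prescribes $b_0,\dots,b_{k-1}$ and $v_0,\dots,v_{k-1}$, which are $n_k$
bits in all. So $\lambda S_\sigma\le2^{-|\sigma|}$ by Claim~\ref{c:presc}.

The components of a \ML\ test can be generated by uniformly c.e.\ prefix-free
sets of strings whose lengths are of the form $n_k$. Replace each such string
$\sigma$ by $S_\sigma$. This turns a test that $z$ fails into one that $Y$ fails,
and the claim follows.

\begin{claim}
If $z\in Q_e$, then $Q_e$ is not porous at $z$.
\end{claim}

\n Suppose otherwise, and take $C$ from Fact~\ref{f:por}. Put $D=12C+8$. Call $k$
\emph{useful} if, for some $n\in(n_{k+1},n_{k+2}]$, a $C$-neighbour of
$[z\uhr n]$ misses $Q_e$. Infinitely many $k$ are useful. Choose $k_0\ge e$ with
$2^{k_0}>D$ such that infinitely many of $k_0,k_0+2,k_0+4,\dots$ are useful. From
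now on $k$ ranges over this progression.

We define a betting factor $F_k(X)$. Suppose that the division of $X$ is defined
up to the end of $v_{k+1}$, and that $\Theta^{\pi_k}(k)$ converges. The string
$\pi_k$ determines
\begin{itemize}
\item the first $k$ blocks $\rho$ of the output,
\item the bits $b=b_k$ and $b'=b_{k+1}$, and
\item the set $\mathcal H$ of cells $\tau$, of level in $(n_{k+1},n_{k+2}]$, such
that $\Theta^{\pi_k}(k)$ lists $(e,\tau)$.
\end{itemize}
Let $E,H,N$ be the corresponding sets from Lemma~\ref{l:cover}. The first $k+2$
blocks of the output form a string $\sigma\in E$. Put
\[
F_k(X)=\begin{cases}
0&\text{if }\sigma\in H,\\
1+1/(2D)&\text{if }\sigma\in N\setminus H,\\
1&\text{otherwise.}
\end{cases}
\]
For all other $X$ put $F_k(X)=0$.

Given $\pi_k$, the members of $E$ correspond bijectively to the pairs
$(v_k,v_{k+1})$. By Claim~\ref{c:presc}, each has conditional probability at most
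$1/\#E$. By Lemma~\ref{l:cover}, the conditional expectation of $F_k$ is thus at
most
\[
\frac{\#E-\#H+\#N/(2D)}{\#E}\le1 .
\]
The earlier factors depend only on the division up to the end of $v_{k-1}$. So
the products $F_{k_0}F_{k_0+2}\cdots F_k$ form a nonnegative supermartingale with
expectations at most $1$. Let $G_m$ be the set of $X$ for which some product
exceeds $2^m$. The maximal inequality gives $\lambda G_m\le2^{-m}$. A positive
value of a product is certified by a finite computation from an initial segment
of $X$. Hence $(G_m)$ is a \ML\ test.

Now let $X=Y$. Then $\sigma=z\uhr{n_{k+2}}$, and the cells in $\mathcal H$ do miss
$Q_e$. Since $z\in Q_e$, we never have $\sigma\in H$. So each $F_k(Y)$ is at
least~$1$. By \eqref{e:stable} and Claim~\ref{c:ML}, we have $\sigma\in N$ for all
large useful $k$. The products therefore tend to infinity, and
$Y\in\bigcap_mG_m$. This contradiction proves the claim and the theorem. \qed

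\subsection{Proof of Lemma~\ref{l:cover}}\label{ss:cover}
We first show that stable strings can be translated within $E$:
\begin{equation}\label{e:transl}
\begin{gathered}
\text{if $\sigma\in E$ is stable, $n_{k+1}<n\le n_{k+2}$ and $|i|\le D$,}\\
\text{then $[\sigma]+i2^{-n}=[\sigma']$ for some $\sigma'\in E$.}
\end{gathered}
\end{equation}
Since $4k\le\ell_k$, the last $4k$ bits of $\sigma\uhr n$ lie in blocks $k$ and
$k+1$. By stability, Fact~\ref{f:carry} applies to $\sigma\uhr n$ with $a=k$ and
$r=3k$. So the translation changes at most these $4k$ bits of $\sigma$. It leaves
$\rho$ intact. In each block it changes the difference between the numbers of
$0$s and $1$s by at most $8k$, and so it preserves both majorities. This proves
\eqref{e:transl}.

For $\tau\in\mathcal H$ of level $n$, let $\tau^*$ be the closed interval with the
same centre and length $(2C+1)2^{-n}$. This length is less than $1/3$, since
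$2^n>2^k>D$. By Lemma~\ref{l:grid}, choose
$J(\tau)\in\mathcal D_0\cup\mathcal D_1$ with
\[
\tau^*\subseteq J(\tau),\qquad |J(\tau)|\le(12C+6)2^{-n}.
\]
Then $J(\tau)$ meets at most $D$ cells of level $n$. For each $\sigma\in N$, the
cell $[\sigma]$ lies in some $\tau^*$, and hence in some $J(\tau)$.

Fix $t\in\{0,1\}$. Let $J_1,\dots,J_p$ be the distinct maximal intervals among
the $J(\tau)$ that belong to $\mathcal D_t$. Their interiors are disjoint. Choose
$\tau_q\in\mathcal H$ with $J(\tau_q)=J_q$, and let $h_q$ be the number of
$\sigma\in E$ with $[\sigma]\subseteq\tau_q$. The $\tau_q$ also have disjoint
interiors, so $\sum_qh_q\le\#H$.

Let $n$ be the level of $\tau_q$. A cell of level $n$ that meets $J_q$ is carried
onto $\tau_q$ by a translation $i2^{-n}$ with $|i|\le D$. By \eqref{e:transl},
such a cell contains $[\sigma]$ for at most $h_q$ strings $\sigma\in N$. Hence
$J_q$ contains $[\sigma]$ for at most $Dh_q$ such strings. Summing over $q$ and
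over the two grids gives $\#N\le2D\cdot\#H$. \qed

\section{Consequences of Theorem~\ref{thm:main}}\label{s:cons}

We can now say which degrees contain random points of each kind.

\begin{cor}\label{cor:degrees} \
\begin{itemize}
\item[(i)] A Turing degree $\mathbf a$ contains a \ML\ random porosity point if
and only if $\mathbf a\ge\mathbf 0'$.
\item[(ii)] Every degree that contains a \ML\ random real contains a \ML\ random
non-porosity point. This point is DA-random.
\item[(iii)] The second implication in $(*)$ is strict in every degree
$\mathbf a\ge\mathbf 0'$.
\end{itemize}
\end{cor}

\begin{proof}
(i) Necessity is in Theorem~\ref{t:BHMN}(i). For sufficiency we inspect
Ku\v{c}era's coding. Let $A\ge_T\emptyset'$, and take $R$ and $(r_k)$ from
Section~\ref{s:prelim}. After passing to a subsequence, we may assume that
$r_{k+1}\ge r_k+2$. Let $\sigma_0$ be empty. Among the extensions of $\sigma_k$ of
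length $r_{k+1}$ that are extendible in $R$, let $\sigma_{k+1}$ be the leftmost if
$A(k)=0$, and the rightmost otherwise.

Then $z=\bigcup_k\sigma_k$ lies in $R$, and $z\le_TA$. To compute $A(k)$ from $z$,
wait until the extensions of $\sigma_k$ of length $r_{k+1}$ on one side of
$\sigma_{k+1}$ have all turned out not to be extendible. This happens on exactly
one side. So $z\equiv_TA$.

Since $z$ is random, infinitely many of the segments added in the construction
contain both a $0$ and a $1$. Take such a segment and suppose that $A(k)=0$. Cut
$\sigma_{k+1}$ just after a $1$ of this segment, and change that $1$ to $0$. The
resulting string is not extendible in $R$. As $R$ contains no rational, its cell
misses $R$. This cell is a $1$-neighbour of a cell of $z$. The case $A(k)=1$ is
symmetric. By Fact~\ref{f:por}, $R$ is porous at $z$.

(ii) Let $Y$ be \ML\ random. If $Y\not\ge_T\emptyset'$, then $Y$ is itself a
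non-porosity point. Otherwise apply Theorem~\ref{thm:main} to an effective list
of all effectively closed sets. DA-randomness follows from
Theorem~\ref{t:BHMN}(ii).

(iii) By (i) and (ii), $\mathbf a$ contains a \ML\ random non-porosity point. By
Theorem~\ref{t:BHMN}(i), it is not a positive density point.
\end{proof}

Among \ML\ random reals, positive density depends only on the Turing degree. The
Denjoy alternative does not even survive a computable change of coordinates.

\begin{cor}\label{cor:homeo}
Some computable measure-preserving homeomorphism of Cantor space maps a \ML\
random, DA-random non-porosity point to a porosity point that is not DA-random.
\end{cor}

\begin{proof}
Let $Y$ be as in Theorem~\ref{t:BHMN}(iii). By part (ii) of that theorem, $Y$ is a
porosity point. It computes $\emptyset'$ with computably bounded use. Apply
Theorem~\ref{thm:main} to the list of all effectively closed sets, and take the
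inverse of the homeomorphism obtained. This inverse is also computable.
\end{proof}

The theorem also covers closed sets given by an oracle.

\begin{cor}
For each set $A$ there is a \ML\ random $z\equiv_TA'$ such that no
$A$-effectively closed set containing $z$ is porous at $z$.
\end{cor}

\begin{proof}
The degree of $A'$ contains a \ML\ random sequence, and $A'$ decides which cells
miss which $A$-effectively closed sets.
\end{proof}

\section{Computable randomness and density}\label{s:cr}

In both constructions below, the real describes the martingales that are used to
define its later blocks. A false description may lead to a divergent computation,
and then nothing more is removed from the closed set. We therefore give each
description three blocks before it is used. Every sequence near the real must
then pass one more test that is known to converge.

\subsection{Density zero in the high degrees}

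\begin{theorem}\label{thm:high}
For a Turing degree $\mathbf a$, the following are equivalent.
\begin{itemize}
\item[(i)] $\mathbf a$ is high.
\item[(ii)] $\mathbf a$ contains a computably random real $z$ such that some
effectively closed set containing $z$ has density $0$ at $z$.
\item[(iii)] $\mathbf a$ contains a computably random real $z$ such that some
effectively closed set containing $z$ has dyadic upper density less than $1$
at~$z$.
\end{itemize}
\end{theorem}

\begin{proof}
The implication (ii)$\to$(iii) is immediate. A real as in (iii) is not \ML\
random by Theorem~\ref{t:MNZ}. Being computably random, it is therefore high.

For (i)$\to$(ii), let $A\in\mathbf a$, and let $f\le_TA$ dominate all computable
functions. In this proof block $k$ has length $2k+7$ and begins at position $t_k$.
Let $S_0=S_1=S_2=\emptyset$. For $k\ge3$ let $S_k$ be the set of $j\le k$ such
that $M_j$ converges within $f(k)$ steps on every string of length at most
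$t_{k+1}$. If $M_j$ is total, then $j\in S_k$ for all large $k$.

For $j\in S_k$, let $s=s(j,k)$ be least such that $j\in S_s\cap\dots\cap S_k$. Put
\[
L_k=\sum_{j\in S_k}2^{-j-s(j,k)-t_{s(j,k)}}M_j .
\]
This is a martingale on the strings of length at most $t_{k+1}$, and it can be
computed from $S_0,\dots,S_k$.

Let $|\sigma|=t_k$. By Markov's inequality, a proportion of at least $2^{-k-1}$ of
the strings $w$ of length $2k+7$ satisfy
\[
L_k(\sigma w)\le(1+2^{-k})L_k(\sigma).
\]
So at least $2^{k+5}$ nonconstant strings $w$ do. Call the lexicographically first
$2^{k+5}$ of them the \emph{codewords} at $\sigma$. Use them, in a fixed order, as
codes for the pairs consisting of a subset of $\{0,\dots,k+3\}$ and a bit. Define
$z$ by letting block $k$ be the codeword at $z\uhr{t_k}$ for $(S_{k+3},A(k))$.
Then $z\le_TA$. Decoding the blocks one after another shows that $A\le_Tz$.

\smallskip
\n\emph{The real $z$ is computably random.} Let $x_k=L_k(z\uhr{t_k})$. We have
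$M_j(\sigma)\le2^{|\sigma|}$. So the terms that are new in $L_{k+1}$ contribute at
most $\sum_j2^{-j-k-1}=2^{-k}$ to $x_{k+1}$. Hence
\[
1+x_{k+1}\le(1+2^{-k})(1+x_k),
\]
and $(x_k)$ is bounded. A total $M_j$ occurs in $L_k$ with the same weight for all
large $k$. So it does not tend to infinity along $z$.

\smallskip
\n\emph{The closed set.} Run the decoding procedure on an arbitrary sequence $X$,
using the sets decoded from $X$ in place of the $S_k$. Remove $X$ if the procedure
computes the codewords for some block and finds that this block of $X$ is not
among them. The remaining sequences form a $\Pi^0_1$ class $P$, and $z\in P$.

Let $k\ge2$ and $t_k\le n<t_{k+1}$, and let $[\sigma]$ be a $1$-neighbour of
$[z\uhr n]$. Block $k-1$ of $z$ is nonconstant. By Fact~\ref{f:carry} with $a=0$,
the string $\sigma$ agrees with $z$ on blocks $0,\dots,k-2$. Thus every extension
of $\sigma$ yields the true sets $S_0,\dots,S_{k+1}$. If such an extension is not
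removed at block $k-1$ or $k$, then its codewords for block $k+1$ are computed.
They form a proportion $2^{-k-3}$ of the possible blocks. So $P$ has relative
measure at most $2^{-k-3}$ in $[\sigma]$. Hence $P$ has density $0$ at $z$.
\end{proof}

\subsection{Density zero without holes}
The coding just used may leave holes near $z$. To avoid them, we replace the
codewords by a small bias, in a direction that gives the martingales no advantage.

\begin{theorem}\label{thm:smooth}
There are a computably random non-porosity point $z$ and an effectively closed set
$P\ni z$ that has density $0$ at $z$. In particular, $z$ is DA-random and not
partial computably random.
\end{theorem}

\begin{proof}
The last sentence follows from the first by Theorems~\ref{t:BHMN}(ii)
and~\ref{t:MNZ}.

We read a sequence in \emph{digits} $d\in\{0,1\}^2$. Block $k$ now consists of
$m_k=2^{3k+10}$ digits and begins at bit position $t_k$. Put
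\[
\eps_k=2^{-k-1},\qquad \eta_k=\exp(-\eps_k^2m_k/128)=\exp(-2^{k+1}).
\]
Let $a_j=1$ if $M_j$ is total, and $a_j=-1$ otherwise. Define
\[
L_k=\sum_{j\le k-3,\ a_j=1}2^{-j-t_{j+3}}M_j .
\]
Let $\sigma$ have even length, with $t_k\le|\sigma|<t_{k+1}$. Two homogeneous
linear equations in four unknowns have a nonzero solution. So a fixed algorithm,
applied to the four values $L_k(\sigma d)$, yields rationals $p_\sigma(d)$ with
\begin{equation}\label{e:p}
\sum_dp_\sigma(d)=0,\qquad\sum_dp_\sigma(d)L_k(\sigma d)=0,\qquad
\max_d|p_\sigma(d)|=1 .
\end{equation}
The \emph{score} $T_k$ of a sequence is the sum of $p_\sigma(d)$ over the $m_k$
steps from $\sigma$ to $\sigma d$ that it takes in block $k$. It can be computed
from the sequence and $a_0,\dots,a_{k-3}$.

\smallskip
\n\emph{The closed set.} Given $X$, compute scores block by block. Use the sign of
the $j$-th computed score in place of $a_j$. Remove $X$ if the computation for some
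block $k$ converges and gives a score of absolute value less than $\eps_km_k/8$.
The remaining sequences form a $\Pi^0_1$ class $P$.

\smallskip
\n\emph{The measure.} Using the true values $a_j$, define a probability measure by
\[
\mu[\sigma d]=\mu[\sigma]\cdot\frac{1+\eps_ka_kp_\sigma(d)}4
\qquad(t_k\le|\sigma|<t_{k+1},\ |\sigma|\text{ even}).
\]
Each digit has conditional probability between $1/8$ and $3/8$. So $\mu$ has no
atoms and gives every cell positive measure. Its distribution function
$g(x)=\mu[0,x]$ is thus an increasing homeomorphism of $[0,1]$ that carries $\mu$
to $\lambda$. The slope of $g$ over $[\sigma]$ is $2^{|\sigma|}\mu[\sigma]$.

\begin{claim}\label{c:score}
With positive $\mu$-probability, $a_kT_k\ge\eps_km_k/8$ for all $k$.
\end{claim}

\n Under $\mu$, the conditional mean of $a_kp_\sigma(d)$ is
$\frac{\eps_k}4\sum_dp_\sigma(d)^2\ge\eps_k/4$. The summands lie in $[-1,1]$. By
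the Azuma--Hoeffding inequality, the stated bound fails for a given $k$ with
probability at most $\eta_k$. Since $\sum_k\eta_k<1$, the claim follows.

\begin{claim}\label{c:cr}
$\mu$-almost every real is computably random.
\end{claim}

\n By \eqref{e:p}, the $\mu$-average of $L_k(\sigma d)$ over $d$ equals
$L_k(\sigma)$ for $\sigma$ in block $k$. The term for $M_j$ enters at position
$t_{j+3}$, where its value is at most $2^{-j}$. So the quantity
\[
L_k(\sigma)+\sum_{j\ge\max(0,k-2)}2^{-j}\qquad(t_k\le|\sigma|<t_{k+1})
\]
is a nonnegative supermartingale under $\mu$, indexed by the even lengths. It is
bounded almost surely. Where it is bounded, no total $M_j$ tends to infinity. This
proves the claim.

\begin{claim}\label{c:slopes}
For $\mu$-almost every $z$ and every $C$, the following holds as $n\to\infty$. Let
$t_k\le n<t_{k+1}$, and let $[\sigma]$ be a $C$-neighbour of $[z\uhr n]$. Then
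$\sigma$ and $z\uhr n$ differ only in their last $O(k)$ bits. For even $n$, the
ratio $\mu[\sigma]/\mu[z\uhr n]$ is $1+O(k2^{-k})$.
\end{claim}

\n A run of $r$ equal bits contains at least $(r-2)/2$ whole digits. So at a given
place it has $\mu$-probability at most $4\cdot2^{-r/2}$. By the Borel--Cantelli
lemma, almost surely the last $\lceil4\log_2n\rceil$ bits of $z\uhr n$ are not all
equal, for all large $n$. Since $\log n=O(k)$, Fact~\ref{f:carry} gives the first
assertion.

For large $k$, the last $O(k)$ bits lie in blocks $k-1$ and $k$. Each digit in
these blocks multiplies the slope of $g$ by a factor between $1-2^{-k}$ and
$1+2^{-k}$. This gives the second assertion.

\begin{claim}\label{c:nonpor}
$\mu$-almost every real is a non-porosity point.
\end{claim}

\n Let $Q$ be effectively closed. By Lebesgue's density theorem, $g(Q)$ has density
$1$ at $\lambda$-almost all of its points. Pulling back by $g$, we find that for
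$\mu$-almost every $z\in Q$,
\[
\mu(Q\cap I)/\mu(I)\to1\qquad\text{as the interval $I\ni z$ shrinks.}
\]
Fix $C$, let $n$ be even, and let $I$ be the union of the $C$-neighbours of
$[z\uhr n]$. By Claim~\ref{c:slopes}, each of them carries a share of $\mu(I)$ that
tends to $1/(2C+1)$. So for large even $n$, none of them misses $Q$. By
Fact~\ref{f:por}, $Q$ is not porous at $z$. There are only countably many sets $Q$,
and the claim follows.

\smallskip
Choose $z$ in the event of Claim~\ref{c:score} that also satisfies the conclusions
of Claims~\ref{c:cr}, \ref{c:slopes} and~\ref{c:nonpor}. By induction on $k$, the
procedure defining $P$ recovers each $a_k$ from $z$ and never removes $z$. So
$z\in P$.

It remains to find the density. Let $n$ be large, $t_k\le n<t_{k+1}$, and let
$[\sigma]$ be a $1$-neighbour of $[z\uhr n]$. By Claim~\ref{c:slopes}, $\sigma$
agrees with $z$ on blocks $0,\dots,k-2$. So every extension of $\sigma$ yields the
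true values $a_0,\dots,a_{k-2}$. If it is not removed at block $k-1$ or $k$, then
its true score $T_{k+1}$ is computed.

Under $\lambda$, given the first $t_{k+1}$ bits, this score is a sum of $m_{k+1}$
martingale differences in $[-1,1]$, by the first equation in \eqref{e:p}. By the
Azuma--Hoeffding inequality, $|T_{k+1}|\ge\eps_{k+1}m_{k+1}/8$ has conditional
probability at most $2\eta_{k+1}$. So $P$ has relative measure at most
$2\eta_{k+1}$ in $[\sigma]$. Hence $P$ has density $0$ at $z$.
\end{proof}

\subsection{Future directions} \

\n\emph{Degrees.} Theorem~\ref{thm:smooth} gives no control over the degree of
$z$. We do not know which high degrees contain a computably random non-porosity
point.

\smallskip
\n\emph{Permutations.} The homeomorphism in Corollary~\ref{cor:homeo} combines a
permutation of the bits with the majority code. We do not know whether a
computable permutation alone can turn a \ML\ random porosity point into a
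non-porosity point.

\end{document}
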